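\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\ef}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\wt}{\mathrm{wt}}

\title{The nonexistence of an additive quaternary $[18,4.5,12]$-code
and the existence of a $[16,4.5,10]$-code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is no additive $[18,4.5,12]_4$-code, and we construct
optimal additive codes $[16,4.5,10]_4$, $[18,4.5,11]_4$ and $[19,4.5,12]_4$.
The largest dimension of an additive quaternary $[n,k,n-6]$-code is thereby
known for every length $n$ except $17$. No computer is used.
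\end{abstract}

\section{Introduction}

We study the optimal parameters of short additive codes over an alphabet of
four letters.

\begin{Definition}
An additive quaternary $[n,k,d]_4$-code, or $[n,k,d]$-code for short, is a
binary subspace of dimension $2k$ of $(\ef_2^2)^n$ in which every nonzero word
$c$ has weight $\wt(c)\geq d$. The weight counts the entries different from
$00$, and $k$ may be a half-integer.
\end{Definition}

We prove two theorems.

\begin{Theorem}\label{main}
Additive $[18,4.5,12]_4$-codes do not exist.
\end{Theorem}

\begin{Theorem}\label{exist}
There are additive codes $[16,4.5,10]_4$, $[18,4.5,11]_4$ and $[19,4.5,12]_4$.
Each has the largest possible minimum distance for its length and dimension.
\end{Theorem}

The optimal parameters for $n\leq 13$ are due to Blokhuis and Brouwer~\cite{BB},
Bierbrauer et al.~\cite{short} and Danielsen and Parker~\cite{DP}. The closest
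earlier work is that of Bierbrauer, Bartoli, Faina, Marcugini and
Pambianco~\cite{1559}. They showed by a large computer search that there is no
$[15,5,9]$-code. As a cyclic $[15,4.5,9]$-code exists, they concluded that $4.5$
is the largest dimension of a $[15,k,9]$-code. Their table ends at length $15$.
Later work settled all dimensions $k\leq 3$~\cite{lowdim} and $k=3.5,4$~\cite{Kurz},
characterized the $[17,4,12]$-code of the elliptic quadric~\cite{except}, and
produced good longer codes~\cite{Guan}.

Let $n_k(s)$ be the largest length of an $[n,k,n-s]$-code. The theorem
of~\cite{1559} gives $n_5(6)=14$, and Kurz~\cite{Kurz} has $n_4(5)=17$ and
$n_4(6)=18$. For $s=6$ the only unsettled dimension is $4.5$, where the best
bounds we know of are $15\leq n_{4.5}(6)\leq 18$. Concatenation does not
improve the upper bound, as a binary linear $[54,9,24]$-code
exists~\cite{Grassl}. Our theorems improve both bounds. The optimal minimum
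distances are now as follows, with the new exact values in bold.
$$\begin{array}{c||c|c|c|c|c}
k\backslash n & 15 & 16 & 17 & 18 & 19\\ \hline
4   & 10 & 11 & 12 & 12 & 12\\
4.5 & 9 & \mathbf{10} & 10\mbox{--}11 & \mathbf{11} & \mathbf{12}
\end{array}$$

\begin{Corollary}
The largest dimension of a $[16,k,10]$-code is $4.5$, and that of an
$[18,k,12]$-code is $4$. The shortest $[n,4.5,12]$-code has length $19$.
\end{Corollary}

Indeed, a $[16,5,10]$-code would puncture to a $[15,5,9]$-code, and the
$[17,4,12]$-code with a zero coordinate appended is an $[18,4,12]$-code. The
rest follows from the two theorems. The first statement strengthens the
conclusion of~\cite{1559}, since puncturing our $[16,4.5,10]$-code gives a
$[15,4.5,9]$-code. We use the nonexistence theorem of~\cite{1559} and do not
reprove it. We do not decide whether a $[17,4.5,11]$-code exists.

The coordinates of an $[n,k,d]$-code define $n$ subspaces of dimension at most
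$2$ in its dual vector space, at most $n-d$ of which lie in any hyperplane.
Enlarging a degenerate subspace to a line preserves this property. Our result on
$n_{4.5}(6)$ therefore has the following geometric form.

\begin{Theorem}
The largest multiset of lines in $\PG(8,2)$ with at most $6$ members in each
hyperplane has size $16$ or $17$.
\end{Theorem}

Theorem~\ref{main} is proved in Sections~\ref{basic}--\ref{case2}, and
Theorem~\ref{exist} in Section~\ref{constr}. We read the weights modulo $4$ as
Boolean polynomials of low degree. This idea comes from work on binary linear
codes, see Brouwer~\cite{Brouwer} and Simonis~\cite{Simonis}. The constructions
use the familiar splitting of a code with an automorphism of order $3$ into a
fixed part and an $\ef_4$-part, as in Huffman~\cite{Huffman}.

\section{Some basic facts}\label{basic}

Let $V=\ef_2^9$, and let $C$ be the space of linear forms on $V$. We call the
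elements of $C$ {\em words}. Assume that $L_1,\dots,L_{18}$ are lines of
$\PG(V)$, the {\em codelines}, with at most $6$ in any hyperplane. Let $M$ be
the multiset of their $54$ points, the {\em codepoints}. Let $z(c)$ be the number
of codelines on which $c$ vanishes. Thus $\wt(c)=18-z(c)$, and $z(c)\leq 6$ for
$c\neq 0$.

\begin{Definition}
\begin{enumerate}[\rm(1)]
\item $A_i$ is the set of words with $z(c)=i$, and $a_i=|A_i|$. Further
$W=A_0\cup A_4$ and $w=|W|$.
\item $N_j(v)$ is the number of ways to choose $j$ codepoints, from $j$
different codelines, with sum $v\in V$. We put $B_j=N_j(0)$ and $\nu=3N_1+N_2$.
\item $\chi_v(c)=(-1)^{c(v)}$, and $\hat f(v)=\sum_c f(c)\chi_v(c)$ for a
function $f$ on $C$. Sets are identified with their indicator functions.
\item $\lambda(c)=\sum_{p\in M}\chi_p(c)$.
\end{enumerate}
\end{Definition}

A codeline contributes $3$ to $\lambda(c)$ if $c$ vanishes on it, and $-1$
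otherwise. Hence $\lambda=4z-18$. Note that $N_1(v)$ is the multiplicity of $v$
in $M$, and $B_2=\sum_v\binom{N_1(v)}{2}$.

\begin{Lemma}\label{moments}
We have
\begin{align}
\sum_{c\neq 0}(z(c)-2)(z(c)-6)\chi_v(c)&=64(\nu(v)-3)\quad\mbox{for } v\neq 0,
\label{e0}\\
12a_0+5a_1-3a_3-4a_4-3a_5&=64(B_2-6),\label{e1}\\
16a_0+5a_1-a_3+a_5&=16(4-4B_2-B_3).\label{e2}
\end{align}
\end{Lemma}

\begin{proof}
Let $K_j(c)$ be the $j$-th elementary symmetric function of the $18$ numbers
$\sum_{p\in L_i}\chi_p(c)\in\{3,-1\}$. Then $\hat K_j=512N_j$. Newton's
identities give $K_1=\lambda$, $2K_2=\lambda^2-2\lambda-54$ and
$6K_3=\lambda^3-6\lambda^2-148\lambda+216$. Therefore
\begin{align*}
8(z-2)(z-6)&=K_2+3K_1-3,\\
32(z-2)(z-4)(z-6)&=3K_3+12K_2+60K_1+156.
\end{align*}
Transform the first identity and remove the zero word, for which
$(z-2)(z-6)=192$. This gives (\ref{e0}) for $v\neq0$, and (\ref{e1}) for $v=0$,
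where the left side of (\ref{e1}) is $\sum_{c\neq0}(z-2)(z-6)$. Summing the
second identity over $C$ and removing the zero word gives
$\sum_{c\neq0}(z-2)(z-4)(z-6)=48(B_3+4B_2-4)$, which is (\ref{e2}).
\end{proof}

\begin{Lemma}\label{subspace}
A $j$-dimensional subspace $U$ of $V$ contains at most $6+3\cdot 2^{j-5}$
codepoints.
\end{Lemma}

\begin{proof}
The number of codepoints in $U$ is the mean of $\lambda$ over the $2^{9-j}$ words
of $U^\perp$. We have $\lambda(0)=54$, and $\lambda(c)\leq 6$ for $c\neq 0$.
\end{proof}

\begin{Proposition}\label{even}
All words have even weight.
\end{Proposition}

\begin{proof}
An entry $(x,y)$ has weight $x+y+xy$ modulo $2$. So $Q=\wt \bmod 2$ is a
quadratic form on $C$. Let $\sigma=(-1)^Q=(-1)^z$. Subtracting (\ref{e1}) from
(\ref{e2}) gives
$$w+\sum_{z(c)\ \mathrm{odd}}\frac{z(c)-1}{4}=112-32B_2-4B_3.$$
The sum on the left equals $\frac1{32}\sum_c(1-\sigma(c))(\lambda(c)+14)$, and
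$\sum_c\lambda(c)=0$. Hence
\begin{equation}\label{e3}
14\hat\sigma(0)+\sum_{p\in M}\hat\sigma(p)=3584+32(w+4B_3+32B_2).
\end{equation}
Let $2t$ be the rank of the polar form of $Q$. Then $\hat\sigma$ has the values
$\pm2^{9-t}$ on an affine subspace of dimension $2t$ and vanishes elsewhere
\cite[Chapter 15]{MS}. By Lemma~\ref{subspace} with $j=2t+1$, this affine subspace
contains at most $6,6,9,18,54$ codepoints for $t=0,1,2,3,4$.

Assume $Q\neq 0$. For $t=2,3,4$ the left side of (\ref{e3}) is at most
$128\cdot23$, $64\cdot32$, $32\cdot68$, respectively. If $t=0$, then
$\hat\sigma(0)=0$ and it is at most $512\cdot 6$. If $t=1$ and
$\hat\sigma(0)\leq0$, it is at most $256\cdot 6$. All these numbers are less than
$3584$.

It follows that $t=1$ and $\hat\sigma(0)=256$. This means $Q(c)=c(v_1)c(v_2)$ for
two distinct points $v_1,v_2$. Then $\hat\sigma$ equals $256$ at $0,v_1,v_2$ and
$-256$ at $v_3=v_1+v_2$. Now (\ref{e3}) yields
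$$w+32B_2\leq 8(N_1(v_1)+N_1(v_2))\leq 8(2+B_2),$$
so that $B_2=0$ and $w\leq 16$. By (\ref{e0}) and (\ref{e1}),
$$\sum_{c(v_3)=1}(z(c)-2)(z(c)-6)=-32(3+\nu(v_3))\leq -96.$$
Every word in this sum has $Q(c)=0$, hence even $z(c)$. So the sum is at least
$-4a_4\geq-64$, a contradiction.
\end{proof}

\section{The words of weight $2$ modulo $4$}

By Proposition~\ref{even}, the set $W$ consists of the words of weight
$\equiv 2\pmod 4$. Write $h$ for its indicator function. Lemma~\ref{moments} now
reads
\begin{gather}
a_0+4B_2+B_3=4,\qquad \hat h(0)=w=96+4a_0-16B_2,\label{e4}\\
\hat h(v)=48+4\hat A_0(v)-16\nu(v)\quad\mbox{for } v\neq 0.\label{e5}
\end{gather}
We shall also use that, for every subspace $E$ of $V$,
\begin{equation}\label{e6}
\sum_{v\in E}\hat h(v)=|E|\cdot|W\cap E^\perp|\geq 0.
\end{equation}

\begin{Lemma}
As a Boolean polynomial on $C$, the function $h$ has degree at most $3$.
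\end{Lemma}

\begin{proof}
The binary word $(c(p))_{p\in M}$ has weight $2\,\wt(c)$, so these words form a
doubly even code. Let $S_1,\dots,S_9$ be the supports of the words of a basis.
The combination with coefficients $x_i\in\{0,1\}$ has weight
$$\sum_{I\neq\emptyset}(-2)^{|I|-1}\Bigl|\bigcap_{i\in I}S_i\Bigr|\prod_{i\in I}x_i.$$
All coefficients are divisible by $4$, and those with $|I|\geq4$ by $8$. Dividing
by $4$ and reducing modulo $2$ gives $h$.
\end{proof}

We need the following case of the theorem of Kasami and Tokura~\cite{KT}, see
also \cite[Chapter 15]{MS}.

\begin{Theorem}[Kasami--Tokura]
A nonzero Boolean polynomial of degree at most $3$ in $9$ variables that takes the
value $1$ fewer than $128$ times is affinely equivalent either to
$$x_1(x_2x_3+\dots+x_{2u}x_{2u+1}),\qquad 1\leq u\leq 4,$$
of weight $128-2^{7-u}$, or to $x_1x_2x_3+x_4x_5x_6$, of weight $112$.
\end{Theorem}

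By (\ref{e4}) we have $80\leq w\leq 112$. So $w=96$ or $w=112$, and two cases
remain. The values of $\hat h$ below are read off from the normal forms.

\begin{enumerate}
\item[] {\bf Case 1:} $w=96$, $a_0=B_2=0$, $B_3=4$. Here $u=2$, and $\hat h$ takes
its values in $\{0,\pm32,\pm96\}$.
\item[] {\bf Case 2:} $w=112$, $a_0=4$, $B_2=B_3=0$. Here all values of $\hat h$
are divisible by $16$. Let $Y$ be the span of the support of $\hat h$. Either
$h\sim x_1(x_2x_3+x_4x_5+x_6x_7)$ and $\dim Y=7$, or
$h\sim x_1x_2x_3+x_4x_5x_6$ and $\dim Y=6$.
\end{enumerate}

In both cases $B_2=0$, so the $54$ codepoints are distinct.

\section{Case 1}

There are $B_3=4$ collinear triples of codepoints lying on three different
codelines. A codepoint $p$ belongs to $N_2(p)\leq 4$ of them. By (\ref{e5}) we
have $\hat h(p)=-16N_2(p)$, and therefore $N_2(p)\in\{0,2\}$.

The triples are thus four lines, each of which meets the other three in three
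different points. They lie in a plane $E$ and cover six of its points, and
$\hat h=-32$ at these six points. At the seventh point $\hat h\leq 48$ by
(\ref{e5}). Hence
$$\sum_{v\in E}\hat h(v)\leq 96-6\cdot32+48<0,$$
contradicting (\ref{e6}).

\section{Case 2}\label{case2}

\begin{Lemma}\label{classes}
The set $A_0$ is a coset $c_0+D$ of a $2$-dimensional subspace $D$ of $C$. Each
codeline $L_i$ meets $U=D^\perp$ in a single point $p_i$, and $c_0(p_i)=1$. The
three cosets of $U$ in $V$ other than $U$ contain sets $M_1,M_2,M_3$ of $12$
codepoints each.
\end{Lemma}

\begin{proof}
By (\ref{e5}) all values of $\hat A_0$ are divisible by $4$. So at each $v$ an
even number of the four words of $A_0$ take the value $1$. These words therefore
sum to zero, and $A_0=c_0+D$.

No word of $c_0+D$ vanishes on $L_i$. Hence the restriction of $D$ to $L_i$ has
dimension at most $1$, and $L_i$ contributes at most $2$ to the total weight of
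the three nonzero words of $D$. This total is at least $36$. So all $18$
restrictions have dimension $1$, and all three words have weight $12$.

In particular $L_i\cap U$ is a point $p_i$. If $c_0(p_i)=0$, then $c_0$ agrees on
$L_i$ with a word of $D$, which is impossible. The other two points of $L_i$ lie
in one coset of $U$. This splits the codelines into three classes. Each nonzero
word of $D$ vanishes on exactly one class, so each class has six lines.
\end{proof}

Let $U_e=\{v\in U: c_0(v)=e\}$ for $e=0,1$. Then (\ref{e5}) becomes
\begin{equation}\label{e7}
\nu=4-\hat h/16\ \mbox{ on } U_0\setminus\{0\},\qquad
\nu=2-\hat h/16\ \mbox{ on } U_1.
\end{equation}
As $B_2=B_3=0$, we have $\nu(p_i)=3$. Hence $\hat h(p_i)=-16$ and $p_i\in Y$.

\begin{Lemma}\label{YU}
The function $h$ is constant on the cosets of $D$. There is $v_0\in U_1$ such that
$h(c)=0$ whenever $c(v_0)=0$. On the $64$ cosets of $D$ with $c(v_0)=1$, the
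function $h$ is a quadratic polynomial of rank $6$ with $28$ ones.
\end{Lemma}

\begin{proof}
The $153$ sums $p_i+p_j$, $i<j$, are nonzero elements of $Y_0=Y\cap U_0$. By
(\ref{e7}) and (\ref{e6}),
$$153\leq\sum_{0\neq v\in Y_0}\nu(v)\leq 4(|Y_0|-1)+\frac{112}{16}.$$
So $|Y_0|>32$, which forces $Y_0=U_0$. As $p_1\in Y$ and $\dim Y\leq 7$, we get
$Y=U$. Thus $h$ is constant on the cosets of $D$, and
$h\sim x_1(x_2x_3+x_4x_5+x_6x_7)$.

Let $v_0\in U$ be the linear part of the affine function $x_1$. Then
$\hat h(v_0)=\pm112$, and the sign is negative by (\ref{e7}). So $c(v_0)=1$ for
all $c\in W$, that is, $x_1(c)=c(v_0)$. Finally $c_0\in W$ shows that
$v_0\in U_1$.
\end{proof}

Put
$$g(c)=\sum_{i=1}^{18}\chi_{p_i}(c),\qquad
\lambda_t(c)=\sum_{q\in M_t}\chi_q(c)\quad(t=1,2,3).$$
Then $g$ and $|\lambda_t|$ are constant on the cosets of $D$, and
$g(c+c_0)=-g(c)$. The numbers $g(c),\lambda_1(c),\lambda_2(c),\lambda_3(c)$ are
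the four Fourier coefficients of the function $d\mapsto\lambda(c+d)$ on $D$. In
particular $g(c)$ is its mean.

On a coset other than $D$ with $h=0$, the function $\lambda$ takes only the values
$6$ and $-10$. If $-10$ occurs $j$ times, then $g=6-4j$. Distinguishing odd $j$
from $j=2$, we obtain on such a coset:
\begin{equation}\label{e8}
\begin{array}{ll}
\mbox{if } g\in\{2,-6\}, & \mbox{then } |\lambda_t|=4 \mbox{ for all } t;\\
\mbox{if } g=-2, & \mbox{then } |\lambda_t|=8 \mbox{ for some } t.
\end{array}
\end{equation}

\begin{Lemma}\label{gvalues}
On every coset other than $D$ with $c(v_0)=0$ we have $g\in\{2,-6\}$. There is a
coset with $c(v_0)=1$, $h=0$ and $g=-2$.
\end{Lemma}

\begin{proof}
Let $Z$ be the $6$-dimensional space of cosets with $c(v_0)=0$. It is dual to
$U_0$. For $y\in Z$ put $\tau(y)=1$ if $h(y+c_0)=1$, and $\tau(y)=-1$ otherwise.
By Lemma~\ref{YU}, and since $\tau(0)=1$, the function $\tau$ is the sign function
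of a nondegenerate quadratic form with $28$ zeros. Identify $U_0$ with $Z$ by
means of its polar form. Then
\begin{equation}\label{e9}
\tau(x+y)=\tau(x)\tau(y)\chi_x(y),\qquad \sum_{y\in Z}\tau(y)\chi_x(y)=-8\tau(x).
\end{equation}
For $0\neq u\in U_0$ it follows that
$$\hat h(v_0+u)=-4\sum_{\tau(y)=1}\chi_u(y)=16\tau(u).$$
Write $p_i=v_0+u_i$ and $S=\{u_1,\dots,u_{18}\}$. From $\hat h(p_i)=-16$ we get
$u_i\neq 0$ and $\tau(u_i)=-1$. On $Z$ we have $g=\sum_i\chi_{u_i}$.

If $y\neq0$ and $\tau(y)=1$, then the four words of $y+c_0$ lie in $A_4$. They have
$\lambda=-2$, so $g(y)=2$. Also $g(0)=18$. With $\delta$ the indicator function of
$0\in Z$, this says
$$\tau g=2+2\tau+32\delta-g\quad\mbox{on } Z.$$
Fix $x\in Z$ with $\tau(x)=-1$, multiply by $\chi_x$ and sum over $Z$. By
(\ref{e9}) the left side gives
$$-8\sum_i\tau(x+u_i)=-8\sum_i\chi_{u_i}(x)=-8g(x).$$
The right side gives $16+32-64=-16$ if $x\in S$, and $16+32=48$ otherwise. So
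$g(x)=2$ for $x\in S$, and $g(x)=-6$ for the other $x$ with $\tau(x)=-1$. This
proves the first statement. For the second take the coset $x+c_0$ with $x\in S$.
\end{proof}

Fix $t$, and let $r$ be the number of unordered pairs in $M_t$ with sum $v_0$.
Orthogonality of characters gives
$$\sum_{c(v_0)=0}\lambda_t(c)^2=256(12+2r).$$
On the other hand $\lambda_t=\pm12$ on $D$. On the other $63$ cosets with
$c(v_0)=0$ we have $|\lambda_t|=4$, by Lemmas~\ref{YU} and~\ref{gvalues} and
(\ref{e8}). So the sum equals $4(144+63\cdot16)=256\cdot18$, and $r=3$.

These three pairs are disjoint. If $c(v_0)=1$, the two points of each pair cancel
in $\lambda_t(c)$. Hence $|\lambda_t(c)|\leq 6$ for all $t$ and all such $c$. This
contradicts (\ref{e8}) and the second statement of Lemma~\ref{gvalues}.
Theorem~\ref{main} is proved.

\section{The constructions}\label{constr}

Let $\ef_4=\ef_2(\omega)$, and let $T:\ef_4\to\ef_2$ be the trace. Both
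constructions use the same building block.

\begin{Definition}
Let $X_1,X_2,X_3\in\ef_4$ and $e_1,e_2,e_3\in\ef_2$ satisfy
$X_1+X_2+X_3=0$ and $e_1+e_2+e_3=0$. The {\em block}
$(X_1,X_2,X_3\,|\,e_1,e_2,e_3)$ is the quaternary word of length $3$ with entries
$$\bigl(T(\omega^kX_1)+e_1,\ T(\omega^kX_2)+e_2\bigr),\qquad k=0,1,2.$$
It is {\em active} if the $e_j$ are not all zero.
\end{Definition}

A block depends additively on its arguments.

\begin{Lemma}\label{block}
The number of zero entries of a block is
$\eta+\sum_{j:\,X_j=0}(-1)^{e_j}$, where $\eta=1$ if the block is active and
$\eta=0$ otherwise.
\end{Lemma}

\begin{proof}
The number $\frac14\bigl(1+\sum_j(-1)^{T(\omega^kX_j)+e_j}\bigr)$ is $1$ if entry
$k$ vanishes and $0$ otherwise. Sum over $k$. The sum $\sum_k(-1)^{T(\omega^kX)}$
is $3$ for $X=0$ and $-1$ for $X\neq0$, and $\frac14(3-\sum_j(-1)^{e_j})=\eta$.
\end{proof}

\begin{Proposition}\label{sixteen}
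There is an additive $[16,4.5,10]$-code.
\end{Proposition}

\begin{proof}
For $y=(y_0,y_1,y_2,y_3)\in\ef_4^4$ put, with indices modulo $4$,
$$\alpha_i=y_{i+1}+y_{i+2}+y_{i+3},\qquad
\beta_i=y_i+y_{i+1}+\omega y_{i+2},\qquad \gamma_i=\alpha_i+\beta_i.$$
Identify $\ef_4$ with $\ef_2^2$. To $(y,e)\in\ef_4^4\times\ef_2$ assign the word of
length $16$ consisting of $y$ and the four blocks
$(\alpha_i,\beta_i,\gamma_i\,|\,e,e,0)$.

Let $p$ be the number of zeros among the $y_i$ and $\gamma_i$, and $m$ the number
of zeros among the $\alpha_i$ and $\beta_i$. By Lemma~\ref{block} the word has
$p+m$ zero entries if $e=0$, and $4+p-m$ if $e=1$. For $y=0$, $e=1$ this number
is $4$. It remains to check that $p+m\leq6$ and $p-m\leq2$ for all $y\neq0$.

Both $p$ and $m$ are invariant under cyclic shifts and nonzero scalar multiples of
$y$. The $64$ vectors with $\sum y_i=1$ form $16$ orbits under shifts. They are
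listed first in the table. The $21$ projective points with $\sum y_i=0$ form $7$
orbits, of sizes $1,2,2,4,4,4,4$, which are listed after the rule. We write $2$ for
$\omega$ and $3$ for $\omega^2$.
$$\begin{array}{c|ccc|cc}
y&\alpha&\beta&\gamma&p&m\\ \hline
1000&0111&1021&1130&4&2\\
1110&0001&2033&2032&2&4\\
2300&3211&1333&2122&2&0\\
3200&2311&1210&3101&3&1\\
2030&3121&3302&0223&3&1\\
1220&0331&0002&0333&2&4\\
2120&3031&0310&3321&1&3\\
2210&3301&2321&1020&3&1\\
1330&0221&3010&3231&1&3\\
3130&2021&3221&1200&3&1\\
3310&2201&2202&0003&4&2\\
1123&0032&3230&3202&1&3
\end{array}
\quad
\begin{array}{c|ccc|cc}
y&\alpha&\beta&\gamma&p&m\\ \hline
1132&0023&1131&1112&0&2\\
1213&0302&1201&1103&1&3\\
2223&3332&3122&0210&2&0\\
3332&2223&1300&3123&0&2\\ \hline
1111&1111&2222&3333&0&0\\
1010&1010&3131&2121&2&2\\
1212&1212&1010&0202&2&2\\
1100&1100&0123&1023&3&3\\
1122&1122&3021&2103&1&1\\
1230&1230&2112&3322&1&1\\
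1320&1320&1100&0220&3&3\\
\multicolumn{6}{c}{}
\end{array}$$
Both inequalities hold in every row. So each of the $511$ nonzero pairs $(y,e)$
gives a word of weight at least $10$.
\end{proof}

The table also shows that the weights $10,12,14,16$ occur $168$, $172$, $168$, $3$
times, respectively.

\begin{Proposition}\label{eighteen}
There are additive codes $[18,4.5,11]$ and $[19,4.5,12]$.
\end{Proposition}

\begin{proof}
Consider the following vectors of $\ef_4^3$, for $j=1,2,3$:
\begin{gather*}
P_j=(0,\omega^{-j},1),\qquad P'_j=(\omega^j,0,1),\qquad
R_j=(\omega^j,\omega^{-j},1),\\
E=(1,0,0),\qquad E'=(0,1,0).
\end{gather*}
They represent $11$ points of $\PG(2,4)$. The $21$ lines meet this set as follows.
\begin{enumerate}[\rm(a)]
\item One line meets it in $\{E,E'\}$.
\item Six lines meet it in $\{E,P_j,R_j\}$ or $\{E',P'_j,R_j\}$.
\item Two lines meet it in $\{E,P'_1,P'_2,P'_3\}$ or $\{E',P_1,P_2,P_3\}$.
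\item Three lines, through $(0,0,1)$, meet it in $\{R_j\}$.
\item Three lines meet it in $\{P_j,P'_j,R_k,R_l\}$, where $\{j,k,l\}=\{1,2,3\}$.
\item Six lines meet it in $\{P_j,P'_k\}$, where $j\neq k$.
\end{enumerate}

Let $\rho=(0,0,1)$ and $\rho'=(1,0,1)$. A message consists of $y\in\ef_4^3$, a bit
$\xi$, and $e\in\ef_2^3$ with $e_1+e_2+e_3=0$. There are $2^9$ messages. To each we
assign the word of length $18$ made up of the six blocks
\begin{gather*}
(y\cdot P_j,\ y\cdot R_j,\ \omega^j y\cdot E\ |\ \rho_j\xi,\ e_j,\ e_j+\rho_j\xi),\\
(y\cdot P'_j,\ y\cdot R_j,\ \omega^{-j}y\cdot E'\ |\
\rho'_j\xi,\ e_j+\xi,\ e_j+\xi+\rho'_j\xi).
\end{gather*}
Give each of the $11$ points a value $f$ by adding the signs $(-1)^{\mathrm{bit}}$
that belong to it in the blocks. Let $\eta$ be the number of active blocks. By
Lemma~\ref{block} the word has $\eta+F$ zero entries, where $F$ is the sum of $f$
over the line $y^\perp$, or over all points if $y=0$. Put $s_j=(-1)^{e_j}$, so that
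$s_1s_2s_3=1$.

Let $\xi=0$. Then $f(P_j)=f(P'_j)=1$, $f(R_j)=2s_j$ and $f(E)=f(E')=s_1+s_2+s_3$.
If $e=0$, then $\eta=0$, and the list shows $F\in\{2,6\}$ for $y\neq0$. If $e\neq0$,
then $\eta=4$ and $f(E)=f(E')=-1$. The list shows $F=\pm2$ for $y\neq0$, and $F=2$
for $y=0$. So every nonzero message with $\xi=0$ gives weight $12$ or $16$.

Let $\xi=1$. Then $f(R_j)=0$. The values of $f$ on the $P_j$ are $1,1,-1$, and those
on the $P'_j$ are $-1,1,-1$. Moreover
$$f(E)=s_1+s_2-s_3\leq1,\qquad f(E')=s_1-s_2+s_3\leq1,$$
because $s_1s_2s_3=1$. The list shows $F\leq2$ for $y\neq0$, and
$F=f(E)+f(E')\leq 2$ for $y=0$. One of the two blocks with $j=2$ is inactive, so
$\eta\leq5$. Hence the weight is at least $11$.

We have an $[18,4.5,11]$-code. Appending the coordinate $(\xi,0)$, as in
Construction~X~\cite{MS}, gives a $[19,4.5,12]$-code.
\end{proof}

It remains to prove the optimality claimed in Theorem~\ref{exist}. A
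$[16,4.5,11]$-code would puncture to a $[15,4.5,10]$-code, but the optimal distance
for $n=15$, $k=4.5$ is $9$~\cite{1559}. An $[18,4.5,12]$-code is excluded by
Theorem~\ref{main}, and a $[19,4.5,13]$-code would puncture to one.

\end{document}
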